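\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in,top=1.0in,right=1.2in,bottom=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\beg}{beg}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{On annihilators and socle degrees of local cohomology modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of W.~Zhang's theorems on linear lower bounds for the socle degrees of $H^j_{\fm}(R/I^t)$ and on gauge-boundedness of Cartier algebras. All of them follow from one inequality, which is read off from the \v{C}ech complex. The same argument gives asymptotic vanishing for locally complete intersection ideals of any height in any characteristic, and it removes the $(S_2)$ hypothesis from the theorem on gauge-boundedness.
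\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, the standard graded polynomial ring $S=k[x_1,\dots,x_n]$, and a graded quotient ring $R$ of $S$ with homogeneous maximal ideal $\fm$. For a graded module $M$, write
\[\beg(M):=\inf\{\ell\mid M_\ell\neq0\},\qquad \Soc(M):=\Hom_R(k,M),\]
so that $\beg(0)=\infty$. A prime ideal is \emph{relevant} if it is homogeneous and different from $\fm$. In \cite{Zhang}, Zhang raised the following question about the powers of a homogeneous ideal $I\subseteq\fm$.

\begin{question}\label{question}
Is $\beg(\Soc(H^j_{\fm}(R/I^t)))$ bounded below by a linear function of $t$?
\end{question}

For $j<\dim(R/I)$, it extends the asymptotic vanishing theorems of Dao--Monta\~no \cite{DM} and Bhatt--Blickle--Lyubeznik--Singh--Zhang \cite{BBLSZ}. Li and Perlman \cite{LP} have since settled it for maximal minors and sub-maximal Pfaffians. The purpose of this paper is to simplify the proofs of the four theorems in the introduction of \cite{Zhang}. The first is Zhang's main criterion \cite[Theorem 1.2]{Zhang}.

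\begin{theorem}[Theorem \ref{criterion}]\label{intro criterion}
Put $d=\dim(R/I)$. If some constant $c'$ satisfies
\[\beg(\Ext^i_R(k,H^j_{\fm}(R/I^t)))\geq -c't\qquad(j<d,\ i<d+2,\ t\geq1),\]
then some constant $c$ satisfies $\beg(\Soc(H^d_{\fm}(R/I^t)))\geq-ct$ for every $t\geq1$.
\end{theorem}

The next two are proved under a single hypothesis:
\begin{itemize}
\item[$(*)$] $R/I$ is equidimensional and, for every relevant prime $\fp\supseteq I$, the ring $(R/I)_{\fp}$ is Cohen--Macaulay and $I_{\fp}$ is generated by an $R_{\fp}$-regular sequence.
\end{itemize}
It holds in each of the three settings considered in \cite[Theorem 1.4]{Zhang}:
\begin{enumerate}
\item $R/I$ is equidimensional and, at non-maximal primes, $R$ is Cohen--Macaulay and $I$ is generated by a non-zero-divisor \cite[Theorem 1.3]{Zhang};
\item $\Proj(R/I)$ is an equidimensional local complete intersection in the smooth scheme $\Proj(R)$ \cite[Theorem 1.2]{BBLSZ};
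\item $k$ has characteristic zero, $R/I$ is Cohen--Macaulay of dimension at least two, and $I$ is locally generated by a regular sequence away from $\fm$ \cite[Corollary 2.6]{DM}.
\end{enumerate}
Hence the following statement contains both \cite[Theorem 1.3]{Zhang} and \cite[Theorem 1.4]{Zhang}.

\begin{theorem}[Theorem \ref{vanishing} and Corollary \ref{socle}]\label{intro vanishing}
Suppose that $(*)$ holds and put $d=\dim(R/I)$. For a suitable constant $c$ and every $t\geq1$,
\[\beg(H^j_{\fm}(R/I^t))\geq-ct\quad(j<d),\qquad\beg(\Soc(H^d_{\fm}(R/I^t)))\geq-ct.\]
\end{theorem}

The last is \cite[Theorem 1.5]{Zhang}, where $R$ is also required to be a domain satisfying $(S_2)$.

\begin{theorem}[Theorem \ref{gauge}]\label{intro gauge}
Suppose that $k$ is $F$-finite of characteristic $p$, that $R$ is equidimensional, and that $R_{\fp}$ is Gorenstein for every relevant prime $\fp$. Then the full Cartier algebra of $R$ is gauge bounded.
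\end{theorem}

In \cite{Zhang}, the criterion comes from a Grothendieck spectral sequence. The vanishing in setting (1) uses Serre duality and the asymptotic linearity of the regularity of symmetric powers. In settings (2) and (3) it is quoted from \cite{BBLSZ}, which uses derived divided powers, and from \cite{DM}. Gauge-boundedness is then reached by embedding the canonical module as an ideal, comparing its Frobenius powers with its ordinary powers, and passing to the quotient rings.

Our proofs need only the \v{C}ech complex, the Koszul complex and graded local duality. Two short exact sequences give an inequality for $\beg(\Hom(L,H^r_{\fm}(M)))$, where $L$ has finite length. The choice $L=k$ is Theorem \ref{intro criterion}. For this $L$ the inequality is the one implicit in Zhang's spectral sequence, and our derivation is ordinary dimension shifting. The main saving comes from the second choice $L=S/(x_1^N,\dots,x_n^N)$, which turns \emph{annihilators} of local cohomology into degree bounds. Annihilators are easy to find: if multiplication by $x$ on a module factors through a free module, this persists for symmetric powers (with a power of $x$) and under base change along Frobenius. These two observations yield Theorems \ref{intro vanishing} and \ref{intro gauge}. We do not optimize the constants, and \cite{DM} has a more precise slope in setting (3).

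Several ingredients are borrowed. Cohomological annihilators were used to bound regularity from above by Nagel--Schenzel \cite{NS} and Hoa--Miyazaki \cite{HM}, and annihilators whose exponents grow linearly along powers of an ideal occur in \cite{AHP}. The reduction to symmetric powers of $I/I^2$ is the one in \cite{DM,BBLSZ,Zhang}. The link between gauge-boundedness and degrees of generators is due to Katzman--Zhang \cite{KZ}, and its translation into socle degrees is from \cite{Zhang}. Graf and Schwede \cite{GS} prove the related discreteness of $F$-jumping numbers at isolated non-$\mathbb{Q}$-Gorenstein points of normal varieties, by way of a blowup and Fujita vanishing.

Standard facts are recalled in \S\ref{generalities}. Theorems \ref{intro criterion} and \ref{intro vanishing} are proved in \S\ref{estimates}, and Theorem \ref{intro gauge} in \S\ref{cartier}.

\section{Some generalities on graded duals and annihilators}\label{generalities}

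To accommodate Frobenius, we allow modules to be graded by $\mathbb{Q}$. Such a module is a direct sum of shifts of $\mathbb{Z}$-graded ones, so the usual theory applies. If $M'\to M\to M''$ is exact and preserves degrees, then $\beg(M)\geq\min\{\beg(M'),\beg(M'')\}$. If the $i$-th term of a graded free resolution of $L$ is finitely generated in degrees at most $\alpha_i$, then computing $\Ext$ with this resolution shows that
\begin{equation}\label{ext bound}
\beg(\Ext^i(L,M))\geq\beg(M)-\alpha_i
\end{equation}
for every graded module $M$. A finitely generated graded module that vanishes at all relevant primes has finite length, because the minimal primes of its support are homogeneous.

Write $(-)^\vee$ for the graded $k$-dual. Graded local duality \cite[Theorem 3.6.19]{BH} states that $H^j_{\fm}(M)^\vee\cong\Ext^{n-j}_S(M,S(-n))$ for finitely generated graded $M$. Put $d=\dim(R)$ and
\[\omega:=H^d_{\fm}(R)^\vee\cong\Ext^{n-d}_S(R,S(-n)).\]
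Right exactness of $H^d_{\fm}$ gives $H^d_{\fm}(M)\cong M\otimes_RH^d_{\fm}(R)$ for a finitely generated graded $R$-module $M$, and hence
\begin{equation}\label{duality}
H^d_{\fm}(M)^\vee\cong\Hom_R(M,\omega).
\end{equation}

Both parts of the next lemma are well known.

\begin{lemma}\label{annihilators}
Suppose that $R$ is equidimensional of dimension $d$ and Cohen--Macaulay at all relevant primes. Let $E$ be a finitely generated graded $R$-module that is free at all relevant primes. There are integers $a,b\geq1$ such that, for each $i$,
\begin{enumerate}
\item[(a)] multiplication by $x_i^a$ on $E$ factors through a free $R$-module of finite rank;
\item[(b)] $x_i^bH^j_{\fm}(R)=0$ for $j<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a graded exact sequence $0\to K\to G\to E\to0$ with $G$ free of finite rank. The module $\Ext^1_R(E,K)$ vanishes at relevant primes, so some $\fm^a$ kills it. By exactness of $\Hom_R(E,G)\to\Hom_R(E,E)\to\Ext^1_R(E,K)$, the map $x_i^a\cdot\mathrm{id}_E$ lifts to $G$.

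(b) At each relevant prime of $R$, the $S$-module $R$ is Cohen--Macaulay of codimension $n-d$. So for $j<d$ the module $\Ext^{n-j}_S(R,S(-n))$ vanishes at those primes and has finite length. Its dual is $H^j_{\fm}(R)$.
\end{proof}

\section{Main degree estimates}\label{estimates}

Everything rests on the following inequality.

\begin{lemma}\label{key}
Let $L$ and $M$ be graded $R$-modules, with $L$ of finite length. For every $r\geq0$,
\[\beg(\Hom_R(L,H^r_{\fm}(M)))\geq\min_{0\leq j<r}\bigl\{\beg(\Ext^r_R(L,M)),\ \beg(\Ext^{r-j+1}_R(L,H^j_{\fm}(M)))\bigr\},\]
where only the first term is present if $r=0$.
\end{lemma}

\begin{proof}
Let $C^\bullet$ be the \v{C}ech complex of $M$ on $x_1,\dots,x_n$. Let $B^j\subseteq C^j$ be the coboundaries and $Q^j=C^j/B^j$. Then $Q^0=M$, and we have exact sequences
\[0\to H^j_{\fm}(M)\to Q^j\to B^{j+1}\to0,\qquad 0\to B^{j+1}\to C^{j+1}\to Q^{j+1}\to0.\]
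For $j\geq0$, each summand of $C^{j+1}$ is a localization of $M$ on which some $x_i$ is bijective. Since $x_i$ is nilpotent on $L$, all $\Ext^\bullet_R(L,C^{j+1})$ vanish. For $0\leq j<r$, the second sequence thus identifies $\Ext^{r-j}_R(L,B^{j+1})$ with $\Ext^{r-j-1}_R(L,Q^{j+1})$, and the first gives an exact sequence
\[\Ext^{r-j}_R(L,Q^j)\to\Ext^{r-j-1}_R(L,Q^{j+1})\to\Ext^{r-j+1}_R(L,H^j_{\fm}(M)).\]
Taking $j=0,\dots,r-1$ in turn bounds $\beg(\Hom_R(L,Q^r))$ below by the stated minimum. Finally, $H^r_{\fm}(M)\subseteq Q^r$.
\end{proof}

Let $\alpha_i\geq0$ bound the degrees of the generators in step $i$ of the minimal free resolution of $k$ over $R$.

\begin{theorem}\label{criterion}
Under the hypothesis of Theorem \ref{intro criterion},
\[\beg(\Soc(H^d_{\fm}(R/I^t)))\geq-\max\{c',\alpha_d\}\,t\qquad(t\geq1).\]
\end{theorem}

\begin{proof}
Use Lemma \ref{key} with $L=k$, $M=R/I^t$ and $r=d$. The first term of the minimum is at least $-\alpha_d$ by \eqref{ext bound}. The others are at least $-c't$, because $d-j+1<d+2$.
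\end{proof}

A different choice of $L$ converts annihilators into degree bounds.

\begin{proposition}\label{annihilator bound}
Let $M$ be a graded $R$-module, and let $d\geq0$ and $N\geq1$ be integers. If $x_1^N,\dots,x_n^N$ kill $H^j_{\fm}(M)$ for all $j<d$, then
\[\beg(H^j_{\fm}(M))\geq\beg(M)-2jN\quad(j<d),\qquad\beg(\Soc(H^d_{\fm}(M)))\geq\beg(M)-2dN.\]
\end{proposition}

\begin{proof}
Work over $S$, with $L=S/(x_1^N,\dots,x_n^N)$. The module $\Hom_S(L,H^r_{\fm}(M))$ equals $H^r_{\fm}(M)$ if $r<d$ and contains $\Soc(H^d_{\fm}(M))$ if $r=d$. Writing $\beta_r$ for its initial degree, it is enough to prove that $\beta_r\geq\beg(M)-2rN$ for $r\leq d$. The Koszul complex resolves $L$, and its $i$-th term is generated in degree $iN$. So Lemma \ref{key} and \eqref{ext bound} give
\[\beta_r\geq\min_{0\leq j<r}\{\beg(M)-rN,\ \beta_j-(r-j+1)N\}.\]
The claim follows by induction on $r$, since $2j+(r-j+1)\leq2r$ for $j<r$.
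\end{proof}

\begin{theorem}\label{vanishing}
If $(*)$ holds and $d=\dim(R/I)$, there is a constant $c$ with $\beg(H^j_{\fm}(R/I^t))\geq-ct$ for all $j<d$ and $t\geq1$.
\end{theorem}

\begin{proof}
Put $A=R/I$ and $E=I/I^2$. At a relevant prime of $A$, the ideal $I$ is generated by a regular sequence. Hence at such a prime $E$ is free over $A$, and the surjections
\[\pi_s\colon\Sym^s_A(E)\to I^s/I^{s+1}\qquad(s\geq0)\]
are bijective \cite[Theorem 1.1.8]{BH}. Choose $a,b$ by applying Lemma \ref{annihilators} to $A$ and $E$.

Apply the functor $\Sym^s_A$ to a factorization $E\to G\to E$ of $x_i^a$ with $G$ free. This shows that multiplication by $x_i^{as}$ on $\Sym^s_A(E)$ factors through the free module $\Sym^s_A(G)$. Therefore $x_i^{as+b}$ kills $H^j_{\fm}(\Sym^s_A(E))$ for $j<d$. As $\beg(\Sym^s_A(E))\geq0$, Proposition \ref{annihilator bound} yields
\[\beg(H^j_{\fm}(\Sym^s_A(E)))\geq-2d(as+b)\qquad(j<d).\]
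The kernel of $\pi_s$ has finite length, so $\pi_s$ induces surjections on local cohomology, and the same bound holds for $H^j_{\fm}(I^s/I^{s+1})$. Since $R/I^t$ is filtered by the modules $I^s/I^{s+1}$ with $0\leq s<t$, we may take $c=2d(a+b)$.
\end{proof}

\begin{corollary}\label{socle}
If $(*)$ holds, then Question \ref{question} has an affirmative answer for every $j$, including $j=\dim(R/I)$.
\end{corollary}

\begin{proof}
Theorem \ref{vanishing} covers $j<d=\dim(R/I)$. Together with \eqref{ext bound}, it also gives
\[\beg(\Ext^i_R(k,H^j_{\fm}(R/I^t)))\geq-(c+\alpha_i)t\qquad(j<d,\ t\geq1),\]
so Theorem \ref{criterion} covers $j=d$. For $j>d$ the modules vanish.
\end{proof}

\section{An application to Cartier algebras}\label{cartier}

Now let $k$ be $F$-finite of characteristic $p$. We write $F^e_*R$ for $R$ viewed as an $R$-module through the $e$-th Frobenius map, and we place $R_m$ in degree $m/p^e$. This is a finitely generated graded module. The full Cartier algebra is $\cC^R=\bigoplus_{e\geq0}\cC^R_e$, where $\cC^R_e=\Hom_R(F^e_*R,R)$.

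Gauge-boundedness was introduced by Blickle \cite{Blickle}; we use the formulation by total degree in \cite[\S4]{Zhang}. For $r\in R$, let $\delta(r)$ be the largest degree of a nonzero homogeneous component of $r$, with $\delta(0)=-\infty$. Then $\cC^R$ is \emph{gauge bounded} if, for some constant $c$, every left $R$-module $\cC^R_e$ is generated by maps $\varphi$ satisfying
\begin{equation}\label{gauge inequality}
\delta(\varphi(r))\leq\frac{\delta(r)}{p^e}+c\qquad(r\in R).
\end{equation}
A homogeneous map $\varphi\colon F^e_*R\to R$ of degree at most $c$ satisfies \eqref{gauge inequality}, since it sends $R_m$ into degree $m/p^e+\deg(\varphi)$.

\begin{theorem}\label{gauge}
Suppose that $R$ is equidimensional and Gorenstein at all relevant primes. Then there is a constant $c$ such that every $\cC^R_e$ is generated in degrees at most $c$. In particular, $\cC^R$ is gauge bounded.
\end{theorem}

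\begin{proof}
Put $d=\dim(R)$. For a relevant prime $\fp$, the ring $R_{\fp}$ is Gorenstein of codimension $n-d$ over the corresponding localization of $S$, so $\omega_{\fp}\cong R_{\fp}$ \cite[Theorem 3.3.7]{BH}. Choose $a,b$ by applying Lemma \ref{annihilators} with $E=\omega$. Fix $e$ and set $M=F^e_*R\otimes_R\omega$, so that $\beg(M)\geq\beg(\omega)$.

Multiplication by $x_i^a$ on $M$ factors through a direct sum of copies of $F^e_*R$. On $H^j_{\fm}(F^e_*R)=F^e_*H^j_{\fm}(R)$, the element $x_i^b$ acts as $x_i^{bp^e}$, which is zero for $j<d$. Hence $x_i^{a+b}$ kills $H^j_{\fm}(M)$ for $j<d$, and Proposition \ref{annihilator bound} gives
\[\beg(\Soc(H^d_{\fm}(M)))\geq-c_0,\qquad c_0:=2d(a+b)-\beg(\omega).\]
The constant $c_0$ does not involve $e$. By \eqref{duality} and adjunction,
\[T:=\Hom_R(F^e_*R,\Hom_R(\omega,\omega))\cong H^d_{\fm}(M)^\vee.\]
Thus $T/\fm T\cong\Soc(H^d_{\fm}(M))^\vee$, and $T_\ell=R_1T_{\ell-1}$ for all $\ell>c_0$.

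It remains to compare $T$ with $\cC^R_e$. The natural map $R\to\Hom_R(\omega,\omega)$ is bijective at relevant primes, so it is bijective in all degrees $\geq s$ for some $s$. A homogeneous map of degree $\geq s$ with source $F^e_*R$ takes its values in degrees $\geq s$. Therefore the induced map $\cC^R_e\to T$ is also bijective in degrees $\geq s$. We conclude that $(\cC^R_e)_\ell=R_1(\cC^R_e)_{\ell-1}$ for all $\ell>c:=\max\{c_0,s+1\}$, and $c$ is independent of $e$.
\end{proof}

\end{document}
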